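\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Gs}{\Gamma^{*}}
\newcommand{\Sh}{\mathcal S}
\newcommand{\Prob}{\mathbb P}
\newcommand{\fh}{\widehat\varphi}
\newcommand{\ft}{\widetilde\varphi}
\newcommand{\eps}{\varepsilon}

\title{A Local Lemma within the Optimal Factor $e\ln 2$\\ of Shearer's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cluster expansion local lemma of Bissacot, Fern\'andez, Procacci and Scoppola has one weight and one inequality for each event. We weaken its hypothesis and strengthen its conclusion while keeping this form, and we prove a converse. On every graph, every probability vector allowed by Shearer's exact criterion satisfies the new hypothesis after division by $e\ln 2=1.8841\ldots$. No criterion that is checked on vertex neighbourhoods can achieve a smaller constant. As an application we obtain a sharp local lemma in terms of degrees and codegrees.
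\end{abstract}

\section{Introduction}

This note determines how close a local lemma can come to Shearer's optimal bound \cite{Sh} when its hypothesis is checked one neighbourhood at a time. The Lov\'asz Local Lemma \cite{EL} is of this kind, and so is its improvement by Bissacot, Fern\'andez, Procacci and Scoppola \cite{BFPS}. We strengthen the latter to a condition that is sufficient and, up to the factor $e\ln2$, also necessary. This holds for all graphs and all probability vectors, and the factor is the least possible. The argument has three ingredients:
\begin{itemize}
\item[(i)] the description of Shearer's region as the domain of convergence of the cluster expansion of the hard-core gas, due to Scott and Sokal \cite{SS};
\item[(ii)] a change of variables from activities to densities, after which ratios of partition functions have local upper \emph{and} lower bounds;
\item[(iii)] an averaging inequality, which shows that triangles improve the upper bound by at least as much as they weaken the lower bound.
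\end{itemize}

Several refinements of \cite{BFPS}, and of the Fern\'andez--Procacci criterion \cite{FP} behind it, are known. Kolipaka, Szegedy and Xu \cite{KSX} use covers by cliques and other subgraphs. Temmel \cite{Te} removes one neighbour from the condition, and Jansen and Kolesnikov \cite{JK} use second neighbourhoods. Achlioptas and Zampetakis \cite{AZ} give a hierarchy of conditions with one weight for each class of walks. Achlioptas, Kritharidis and Zampetakis \cite{AKZ} prove that, for equal probabilities, walks with memory $m$ reach Shearer's threshold up to an additive error $\pi^2/(m+1)^2$. At maximum degree $\Delta$ the threshold can be of order $1/\Delta$, so this estimate guarantees a constant factor only once $m$ is of order $\sqrt\Delta$. We know of no earlier multiplicative guarantee that is uniform over all graphs and probability vectors.

Section 2 contains the new lemma, the statement of its converse, and the proof that the constant is optimal. Section 3 gives applications. The converse is proved in the appendix.

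\section{Results}

Let $G$ be a graph on a finite set $X$. We write $\Gamma(x)$ for the set of neighbours of $x$, and $\Gs(x)=\Gamma(x)\cup\{x\}$. Operations on vectors indexed by $X$ act coordinatewise. For $U\subset X$ put
\[
w(U)=\sum_{x\in U}w_x,\qquad
Z_U(\bm w)=\sum_{\substack{R\subset U\\ R\text{ independent}}}\ \prod_{x\in R}w_x .
\]
We consider events $\{A_x\}_{x\in X}$ and numbers $p_x\ge0$ such that
\begin{equation}\label{dep}
\Prob\Big(A_x\cap\bigcap_{y\in Y}\bar A_y\Big)\le p_x\,\Prob\Big(\bigcap_{y\in Y}\bar A_y\Big)
\qquad\text{for all }x\in X,\ Y\subset X\setminus\Gs(x).
\end{equation}
This holds with $p_x=\Prob(A_x)$ if $G$ is a dependency graph or a lopsidependency graph. Let $\bar A=\bigcap_x\bar A_x$. The result to be improved is the following.

\begin{theorem}[\cite{BFPS}]\label{old}
Let $G$ be a dependency or lopsidependency graph and $p_x=\Prob(A_x)$. For $\bm\mu\in[0,\infty)^X$ put $\ft_x(\bm\mu)=Z_{\Gamma(x)}(\bm\mu)$ and $\varphi^*_x(\bm\mu)=Z_{\Gs(x)}(\bm\mu)=\mu_x+\ft_x(\bm\mu)$. If
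\begin{equation}\label{oldcond}
p_x\le \mu_x/\varphi^*_x(\bm\mu)\qquad\text{for all }x\in X,
\end{equation}
then $\Prob(\bar A)\ge\prod_x(1-p_x)^{\ft_x(\bm\mu)}>0$.
\end{theorem}

\noindent{\bf Remark.} The classical Lov\'asz condition is \eqref{oldcond} with $\prod_{y\in\Gs(x)}(1+\mu_y)$ in place of $\varphi_x^*$. Harvey and Vondr\'ak \cite{HV} showed that \eqref{oldcond} also implies $\Prob(\bar A)\ge1/Z_X(\bm\mu)$.

\medskip
\emph{Shearer's region} is the relatively open subset of $[0,1)^X$ given by
\[
\Sh(G)=\{\bm p\ge0:\ Z_U(-\bm p)>0\text{ for all }U\subset X\}.
\]
We use the following facts, from \cite{Sh} and \cite[Proposition 2.8, Theorems 2.10 and 4.1]{SS}.

\begin{theorem}[Shearer; Scott and Sokal]\label{shearer}
\textup{(a)} If \eqref{dep} holds and $\bm p\in\Sh(G)$, then $\Prob(\bar A)\ge Z_X(-\bm p)$. If $\bm p\ge0$ is not in $\Sh(G)$, there are events with dependency graph $G$ such that $\Prob(A_x)\le p_x$ for all $x$ and $\Prob(\bar A)=0$.

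\textup{(b)} The Taylor series $L(\bm p)=\sum_{\bm k\neq0}c_{\bm k}\bm p^{\bm k}$ of $-\ln Z_X(-\bm p)$ has nonnegative coefficients and linear part $p(X)$. It converges at $\bm p\ge0$ if and only if $\bm p\in\Sh(G)$, and its sum is then $-\ln Z_X(-\bm p)$.
\end{theorem}

In particular $\Sh(G)$ is closed under decreasing coordinates. We parametrize it by densities, as one parametrizes an exponential family by its means.

\begin{proposition}\label{dens}
For each $\bm\nu\in(0,\infty)^X$ the function $\sum_x\nu_x\ln q_x-L(\bm q)$ has a unique maximizer $\bm q=\bm q(\bm\nu)$ in $\Sh(G)\cap(0,\infty)^X$. It is continuous in $\bm\nu$, and
\begin{equation}\label{nu}
\nu_x=q_x\,\frac{Z_{X\setminus\Gs(x)}(-\bm q)}{Z_X(-\bm q)}\qquad\text{for all }x\in X.
\end{equation}
\end{proposition}

\begin{proof}
All the terms $\nu_x\ln q_x$ and $-L(\bm q)$ are nonpositive. Hence, while $\bm\nu$ ranges over a compact set, we may restrict $\bm q$ to a fixed set $\{\bm q\ge\delta:\ L(\bm q)\le M\}$ with $\delta>0$. This set is compact by Theorem \ref{shearer}(b) and Fatou's lemma, so a maximizer exists. It is unique because the series $L$ is strictly convex in the variables $\ln q_x$. Uniqueness and compactness give continuity. The stationarity equation $\nu_x=q_x\partial_xL(\bm q)$ is \eqref{nu}.
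\end{proof}

We now define the function that replaces $\varphi^*_x$. A \emph{filling} of $(U,\bm\mu)$ is a continuous, piecewise linear path $\bm\lambda(t)$ from $0$ to $\bm\mu\bm1_U$ with nondecreasing coordinates. Put
\begin{equation}\label{Phi}
\Phi(U,\bm\mu)=\inf_{\text{fillings}}\ \exp\Bigg(\sum_{y\in U}\int\frac{\lambda_y'(t)\,dt}{1+\sum_{z\in\Gs(y)}\lambda_z(t)}\Bigg),
\qquad \fh_x(\bm\mu)=\Phi(\Gs(x),\bm\mu).
\end{equation}
Like $\varphi^*_x$, the function $\fh_x$ depends only on the weighted graph induced on $\Gs(x)$. The infimum need not be computed, since every filling gives an upper bound. Raising the coordinates one at a time, in an order $<$, gives
\begin{equation}\label{stair}
\Phi(U,\bm\mu)\le\prod_{y\in U}\Big(1+\frac{\mu_y}{1+\mu(\{z\in U\cap\Gamma(y):z<y\})}\Big).
\end{equation}
For positive weights, the straight path gives
\begin{equation}\label{straight}
\Phi(U,\bm\mu)\le\prod_{y\in U}(1+m_y)^{\mu_y/m_y},\qquad m_y=\mu(U\cap\Gs(y)).
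\end{equation}
For constant weights, the last product is the lower bound on $Z_U(\bm\mu)$ of Sah, Sawhney, Stoner and Zhao \cite{SSSZ}.

The next estimate is our main tool. Its upper bound gives the local lemma and its lower bound gives the converse. Let
\[
\psi(v)=\int_0^1e^{tv}\,dt=\frac{e^v-1}{v}.
\]

\begin{proposition}\label{two}
Let $\bm\nu\in(0,\infty)^X$ and $\bm q=\bm q(\bm\nu)$. For every $U\subset X$,
\begin{equation}\label{twosided}
1+\sum_{y\in U}\nu_y\,\psi\big(q(U\setminus\Gs(y))\big)\ \le\ \frac{Z_{X\setminus U}(-\bm q)}{Z_X(-\bm q)}\ \le\ \Phi(U,\bm\nu).
\end{equation}
\end{proposition}

\begin{proof}
For $\bm s\in[0,1]^X$ let $F(\bm s)=Z_X(-(1-\bm s)\bm q)/Z_X(-\bm q)$. We identify sets with their indicator vectors, so the middle term of \eqref{twosided} is $F(U)$. We write $\vee$ and $\wedge$ for coordinatewise maximum and minimum. By Theorem \ref{shearer}(b),
\begin{equation}\label{series}
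\ln F(\bm s)=\sum_{\bm k\ne0}c_{\bm k}\bm q^{\bm k}\big(1-(1-\bm s)^{\bm k}\big).
\end{equation}
Differentiating $Z_X$ and using \eqref{nu}, we get
\begin{equation}\label{deriv}
\partial_yF(\bm s)=q_yF(\bm s\vee\Gs(y)),\qquad \nu_y=q_yF(\Gs(y)).
\end{equation}

Every term of \eqref{series} is nondecreasing in $\bm s$. Keeping only the increments of the linear terms gives $F(\bm s')\ge F(\bm s)\exp\sum_zq_z(s'_z-s_z)$ for $\bm s\le\bm s'$. Hence
\[
\frac{d}{dt}F(t\bm1_U)=\sum_{y\in U}q_yF(t\bm1_U\vee\Gs(y))\ge\sum_{y\in U}\nu_y\,e^{t\,q(U\setminus\Gs(y))}.
\]
As $F(0)=1$, integration over $[0,1]$ proves the lower bound.

For the upper bound we use a form of the log-submodularity of Shearer's polynomials (cf.\ \cite{SS,HV2}): for $W\subset X$,
\begin{equation}\label{submod}
F(\bm s\vee W)\,F(\bm s\wedge W)\le F(\bm s)\,F(W).
\end{equation}
To check it, fix $\bm k$. Let $\alpha$ and $\beta$ be the products of the factors $(1-s_z)^{k_z}$ over $z\in W$ and over $z\notin W$, respectively. Let $\delta=1$ if $\bm k$ vanishes on $W$, and $\delta=0$ otherwise. In the logarithm of the right side of \eqref{submod} minus that of the left side, $c_{\bm k}\bm q^{\bm k}$ is multiplied by $(\alpha-\delta)(1-\beta)\ge0$.

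By \eqref{deriv} we have $\partial_zF\ge\nu_z$, so $F(\bm s)\ge1+\sum_zs_z\nu_z$ for all $\bm s$. Taking $W=\Gs(y)$ in \eqref{submod} therefore gives
\[
\partial_y\ln F(\bm s)\le\frac{\nu_y}{F(\bm s\wedge\Gs(y))}\le\frac{\nu_y}{1+\sum_{z\in\Gs(y)}s_z\nu_z}.
\]
Now integrate along $\bm s(t)=\bm\lambda(t)/\bm\nu$, where $\bm\lambda$ is any filling of $(U,\bm\nu)$.
\end{proof}

\begin{theorem}[Improved local lemma]\label{new}
Suppose that \eqref{dep} holds and that, for some $\bm\mu\in[0,\infty)^X$,
\begin{equation}\label{newcond}
p_x\le\mu_x/\fh_x(\bm\mu)\qquad\text{for all }x\in X.
\end{equation}
Then $\bm p\in\Sh(G)$ and
\begin{equation}\label{prob}
\Prob(\bar A)\ \ge\ \max\Bigg\{\prod_{x\in X}\Big(1-\frac{p_x\,\fh_x(\bm\mu)}{1+\mu_x}\Big),\ \frac1{\Phi(X,\bm\mu)}\Bigg\}\ >\ 0 .
\end{equation}
\end{theorem}

\begin{proof}
A vertex with $\mu_x=0$ has $p_x=0$ and can be deleted. So let $\bm\mu>0$ and $\bm q=\bm q(\bm\mu)$. By \eqref{nu} and \eqref{twosided}, $q_x\ge\mu_x/\fh_x(\bm\mu)\ge p_x$. Hence $\bm p\in\Sh(G)$, and \eqref{twosided} with $U=X$ gives
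\[
\Prob(\bar A)\ge Z_X(-\bm p)\ge Z_X(-\bm q)\ge1/\Phi(X,\bm\mu).
\]
For the other bound, let $x\in U\subset X$. Then
\[
\frac{Z_U(-\bm p)}{Z_{U\setminus\{x\}}(-\bm p)}=1-p_x\,\frac{Z_{U\setminus\Gs(x)}(-\bm p)}{Z_{U\setminus\{x\}}(-\bm p)}.
\]
The logarithm of the last fraction is the sum of $c_{\bm k}\bm p^{\bm k}$ over all $\bm k$ whose support lies in $U\setminus\{x\}$ and meets $\Gamma(x)$. So this fraction can only grow when $U$ and $\bm p$ are replaced by $X$ and $\bm q$. It then equals $F(\Gs(x))/F(\{x\})$, which is at most $\fh_x(\bm\mu)/(1+\mu_x)$ because $F(\{x\})=1+\mu_x$ by \eqref{deriv}. Adding the vertices one at a time gives the product in \eqref{prob}.
\end{proof}

To compare Theorem \ref{new} with Theorem \ref{old} we need the following inequalities.

\begin{proposition}\label{compare}
We have $\Phi(U,\bm\mu)\le Z_U(\bm\mu)$ for every $U\subset X$, and
\begin{equation}\label{chain}
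\fh_x(\bm\mu)\le(1+\mu_x)\,\Phi\Big(\Gamma(x),\frac{\bm\mu}{1+\mu_x}\Big)\le(1+\mu_x)\,Z_{\Gamma(x)}\Big(\frac{\bm\mu}{1+\mu_x}\Big)\le\varphi^*_x(\bm\mu).
\end{equation}
For positive weights the last inequality is strict unless $\Gs(x)$ is a clique.
\end{proposition}

\begin{proof}
We use induction on $|U|$. Choose $y\in U$ maximizing $\pi_y=Z_{U\setminus\Gs(y)}(\bm\mu)/Z_U(\bm\mu)$. An independent subset of $U$ either avoids $\Gs(y)$ or contains one of its vertices. Thus, with $m_y$ as in \eqref{straight},
\[
1\le\pi_y+\sum_{z\in U\cap\Gs(y)}\mu_z\pi_z\le(1+m_y)\pi_y .
\]
It follows that $Z_{U\setminus\{y\}}(\bm\mu)/Z_U(\bm\mu)=1-\mu_y\pi_y\le(1+m_y-\mu_y)/(1+m_y)$. Raising the coordinate $y$ last, we obtain
\[
\Phi(U,\bm\mu)\le\Phi(U\setminus\{y\},\bm\mu)\,\frac{1+m_y}{1+m_y-\mu_y}\le Z_U(\bm\mu).
\]
For the first inequality in \eqref{chain}, raise $x$ first. This contributes the factor $1+\mu_x$ and adds $\mu_x$ to all later denominators in \eqref{Phi}. For the last inequality, note that a nonempty independent set $R\subset\Gamma(x)$ carries the extra factor $(1+\mu_x)^{1-|R|}$ on its left side.
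\end{proof}

So \eqref{oldcond} implies \eqref{newcond} with the same weights. The conclusion is also stronger. For $0\le p_x\le\mu_x/\varphi_x^*$ we have
\[
1-\frac{p_x\,\fh_x}{1+\mu_x}\ \ge\ 1-\frac{p_x\,\varphi^*_x}{1+\mu_x}\ \ge\ (1-p_x)^{\ft_x}.
\]
Indeed, the right side is convex in $p_x$, equality holds at $p_x=0$, and at the other endpoint the claim is Bernoulli's inequality $(1+\mu_x/\ft_x)^{\ft_x}\ge1+\mu_x$. The second bound in \eqref{prob} is at least the bound $1/Z_X(\bm\mu)$ of \cite{HV}.

We turn to the converse. A \emph{neighbourhood criterion} allows arbitrary labels, such as weights, on the vertices and oriented edges of $G$, and applies a test at each vertex $x$. The test depends only on the isomorphism type of the graph induced on $\Gs(x)$, rooted at $x$ and carrying its labels and its numbers $p_y$. The criterion \emph{accepts} $\bm p$ if some labelling passes all the tests. It is \emph{valid} if, on every finite graph $G$, it accepts only vectors in $\Sh(G)$. The Lov\'asz condition, \eqref{oldcond} and \eqref{newcond} are examples.

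\begin{theorem}[Optimal converse]\label{converse}
\textup{(a)} For every graph $G$ and every $\bm p\in\Sh(G)$ there is $\bm\mu\in(0,5/4]^X$ such that
\[
\frac{p_x}{e\ln2}\le\frac{\mu_x}{\fh_x(\bm\mu)}\qquad\text{for all }x\in X.
\]

\textup{(b)} Let $0<c<e\ln2$. There are a graph $G$ and a vector $\bm p\in\Sh(G)$ such that no valid neighbourhood criterion accepts $\bm p/c$.
\end{theorem}

Together with Theorem \ref{shearer}(a), this gives a dichotomy for every $G$ and $\bm p$. Either \eqref{newcond} has a solution, or there are events with dependency graph $G$ and probabilities at most $(e\ln2)\,p_x$ for which $\Prob(\bar A)=0$. Part (a) is proved in the appendix.

\begin{proof}[Proof of Theorem \ref{converse}(b)]
The induced subgraphs of $K_{d,d}$ have $Z(-p)=(1-p)^i+(1-p)^j-1$ with $i,j\le d$. So every constant $p<1-2^{-1/d}$ belongs to $\Sh(K_{d,d})$.

Suppose that a valid neighbourhood criterion accepts a constant $p'$ on $K_{d,d}$, where $d\ge3$. Since free groups are residually finite, $K_{d,d}$ has finite covering graphs of arbitrarily large girth. All these graphs are triangle-free, so the covering map is an isomorphism on each closed neighbourhood. Pulling back the labels shows that $p'$ is accepted on each cover. Hence $p'$ lies in Shearer's region of each cover and of its induced subgraphs. These include every finite tree of maximum degree at most $d$. By \cite{Sh}, or by the case $t=0$ of Proposition \ref{codeg} below, this forces $p'\le(d-1)^{d-1}/d^d$. Finally,
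\[
\big(1-2^{-1/d}\big)\,\frac{d^d}{(d-1)^{d-1}}\longrightarrow e\ln2\qquad(d\to\infty).\qedhere
\]
\end{proof}

The method also gives converses for the two older conditions. These too are proved in the appendix.

\begin{proposition}\label{older}
Let $\bm p\in\Sh(G)$.

\textup{(a)} The vector $\bm p/e$ satisfies the Lov\'asz condition, and hence \eqref{oldcond}. For the Lov\'asz condition the constant $e$ is optimal.

\textup{(b)} If $G$ is vertex-transitive and $\bm p$ is constant, then $\bm p/(e\ln2)$ satisfies \eqref{oldcond}.
\end{proposition}

\noindent{\bf Remark.} The best constant for \eqref{oldcond} over all $G$ and $\bm p$ thus lies between $e\ln2$ and $e$. We have not determined it, and it may also equal $e\ln2$. Theorem \ref{converse}(b) does not apply to conditions that look beyond $\Gs(x)$, such as that of \cite{JK} and the higher levels of \cite{AZ,AKZ}. We do not claim that \eqref{newcond} contains the conditions of these three papers.

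\section{Applications}

\noindent\underline{\it Application 1: Degrees and codegrees}.

\medskip
Take constant weights $\mu$ and put $u=\mu/(1+\mu)\in(0,1)$. By \eqref{chain}, condition \eqref{newcond} holds whenever
\begin{equation}\label{const}
p_x\le u/\Phi(\Gamma(x),u)\qquad\text{for all }x\in X.
\end{equation}
The denominator is at most $Z_{\Gamma(x)}(u)$. This is smaller than $\varphi^*_x(u)$, and it is at most the denominator $(1+u)\max_{y\in\Gamma(x)}Z_{\Gamma(x)\setminus\{y\}}(u)$ of Temmel's returning condition \cite{Te}.

\begin{proposition}\label{codeg}
Let $G$ have maximum degree at most $\Delta$, and let every edge lie in at least $t$ triangles, where $\Delta\ge t+3$. Put $k=\Delta/(t+1)$. If \eqref{dep} holds with
\[
p_x\le\frac1\Delta\Big(1-\frac1k\Big)^{k-1}\qquad\text{for all }x\in X,
\]
then $\Prob(\bar A)>0$. When $k$ is an integer, the right side cannot be increased.
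\end{proposition}

\begin{proof}
Apply \eqref{straight} to $U=\Gamma(x)$ with constant weight $u$. Here $m_y\ge(t+1)u$, and $m^{-1}\ln(1+m)$ is decreasing, so $\Phi(\Gamma(x),u)\le(1+(t+1)u)^k$. Now take $u=1/(\Delta-t-1)$ in \eqref{const}.

For sharpness, let $T_0$ be a single root. To form $T_{j+1}$, take $k-1$ groups of $t+1$ copies of $T_j$. Make the roots in each group a clique, and join them all to a new root. These graphs satisfy the hypotheses. Suppose that a constant $p$ belongs to every $\Sh(T_j)$, and put $R_j=1-Z_{T_j}(-p)/Z_{T_j-\mathrm{root}}(-p)$. Expanding at the root gives
\[
R_0=p,\qquad (t+1)R_j<1,\qquad R_{j+1}\big(1-(t+1)R_j\big)^{k-1}=p .
\]
The sequence $R_j$ is nondecreasing, and its limit $R\le1/(t+1)$ satisfies
\[
p=R\big(1-(t+1)R\big)^{k-1}\le\Delta^{-1}(1-1/k)^{k-1}.
\]
For larger $p$, Theorem \ref{shearer}(a) gives events with $\Prob(\bar A)=0$ on some $T_j$.
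\end{proof}

The case $t=0$ is Shearer's degree bound \cite{Sh}. For large $t$ the gain over Theorem \ref{old} can be of leading order. On $K_{t,t,t}$, where $\Delta=2t$, the proposition allows $p=(1/2+o(1))/\Delta$. Condition \eqref{oldcond} with constant weights allows only $(\gamma+o(1))/\Delta$, where $\gamma=\max_{m>0}2m/(2e^m-1)\approx0.464$.

\bigskip
\noindent\underline{\it Application 2: Clique covers}.

\begin{proposition}\label{cliques}
Let a family of cliques $K$ cover the vertices and edges of $G$. Then \eqref{newcond} holds if
\[
p_x\le\frac{\mu_x}{1+\mu_x}\prod_{K\ni x}\frac{1+\mu_x}{1+\mu(K)}\qquad\text{for all }x\in X.
\]
\end{proposition}

\begin{proof}
Use $Z_{\Gamma(x)}(\bm w)\le\prod_{K\ni x}(1+w(K\setminus\{x\}))$ in \eqref{chain}, with $\bm w=\bm\mu/(1+\mu_x)$.
\end{proof}

It follows that Theorem \ref{new} contains the clique local lemma of \cite{KSX}. That lemma asks for numbers $\xi_{xK}\ge0$, for $x\in K$, such that $\xi_K=\sum_{x\in K}\xi_{xK}<1$ and
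\[
p_x\le\xi_{xK}\prod_{K'\ni x,\ K'\ne K}(1-\xi_{K'}+\xi_{xK'}).
\]
If they exist, monotone iteration from $0$ gives a solution with equality throughout. For this solution $\xi_{xK}/(1-\xi_K+\xi_{xK})$ does not depend on $K$, and hence neither does $\mu_x=\xi_{xK}/(1-\xi_K)$. Since $1-\xi_K+\xi_{xK}=(1+\mu_x)/(1+\mu(K))$, these weights satisfy the condition of Proposition \ref{cliques}.

\bigskip
\noindent\underline{\it Application 3: Overlapping squares}.

\begin{proposition}
Let $X$ be the set of $2\times2$ blocks of the torus $(\mathbb Z/n\mathbb Z)^2$, $n\ge4$, two blocks being adjacent when they overlap. If \eqref{dep} holds with $p_x\le0.0645$ for all $x$, then $\Prob(\bar A)>0$.
\end{proposition}

\begin{proof}
The set $\Gs(x)$ is a $3\times3$ array of blocks. Order it by taking the centre, then the four side positions in cyclic order, then the corners. The numbers of earlier neighbours are $0,1,2,2,3,3,3,3,3$. For constant weights, \eqref{stair} gives
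\[
\fh_x(\mu)\le\frac{(1+4\mu)^5}{(1+2\mu)(1+3\mu)^3}.
\]
At $\mu=2/5$ this is less than $6.2$, and $0.4/6.2>0.0645$.
\end{proof}

This is the test example of \cite{JK}. There \eqref{oldcond} is found to give about $0.0573$, and the second-neighbourhood condition of that paper about $0.0608$.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix. Proof of the converse}

We attach explicit weights to every density vector $\bm\nu$ and show that they satisfy the required inequalities on average with respect to $\bm\nu$. A fixed point argument then selects one $\bm\nu$ for which they satisfy each inequality. The averaging step is close in spirit to the occupancy method of \cite{DJPR}, used here at negative activity.

Put
\[
\tau=\frac1{\ln2}=1.4426\ldots,\qquad \eps=1-\frac\tau2=0.2786\ldots .
\]
For $x\in X$ define a symmetric bilinear form and a quadratic polynomial by
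\[
E_x(\bm a,\bm b)=\sum_{y\in\Gs(x)}\ \sum_{z\in\Gs(x)\cap\Gs(y)}a_yb_z,
\qquad
Q_x(\bm\mu)=\mu(\Gs(x))-\eps E_x(\bm\mu,\bm\mu).
\]
The form $E_x$ is a weighted count of the triangles at $x$, degenerate ones included. We first show that a suitable filling gains a fixed fraction of this count.

\begin{proposition}\label{quad}
Let $\bm\mu\ge0$. Suppose that there are numbers $n_y>0$ with $\sum_{z\in\Gs(y)}\mu_zn_z\le\frac54n_y$ for all $y\in X$. Then $\ln\fh_x(\bm\mu)\le Q_x(\bm\mu)$ for all $x\in X$.
\end{proposition}

\begin{proof}
Let $U=\Gs(x)$ and use the filling $\lambda_y(t)=\mu_y\min\{1,n_yt\}$, $y\in U$. For $s\in[0,1]$ put $d_y(s)=\sum_{z\in U\cap\Gs(y)}\lambda_z(s/n_y)$. By \eqref{Phi},
\begin{equation}\label{cost}
\ln\fh_x(\bm\mu)\le\mu(U)-\sum_{y\in U}\mu_y\int_0^1\frac{d_y(s)}{1+d_y(s)}\,ds .
\end{equation}
The hypothesis gives $d_y(s)\le5s/4$. Moreover $d_y$ is concave and $d_y(0)=0$, so $d_y(s)/s$ is nonincreasing. Apply Chebyshev's integral inequality to the nonincreasing functions $d_y(s)/s$ and $1/(1+5s/4)$, with the probability measure $2s\,ds$. This yields
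\[
\int_0^1\frac{d_y(s)}{1+d_y(s)}\,ds\ \ge\ \int_0^1\frac{d_y(s)}{1+5s/4}\,ds\ \ge\ 2\eps'\int_0^1d_y(s)\,ds,
\]
where
\[
\eps'=\int_0^1\frac{s\,ds}{1+5s/4}=\frac45-\frac{16}{25}\ln\frac94=0.2810\ldots>\eps .
\]
Finally,
\[
2\sum_{y\in U}\mu_y\int_0^1d_y(s)\,ds=\int\frac{d}{dt}E_x(\bm\lambda(t),\bm\lambda(t))\,dt=E_x(\bm\mu,\bm\mu).
\]
Substituting in \eqref{cost} completes the proof.
\end{proof}

The constant $e\ln2$ comes from an inequality in one variable, which is an equality at $v=\ln2$.

\begin{proposition}\label{scalar}
Let $v\ge0$, $\kappa=\psi(v)$ and $\theta=\max\{1,\frac12(1+\tau/\kappa)\}$. Then
\[
\ln(\kappa\theta)-\theta\ \ge\ -\ln(e\ln2)+\eps\tau\Big(v-\frac1\kappa\Big).
\]
\end{proposition}

\begin{proof}
Write $\ell=\ln2$, $h=1/\psi$ and
\[
g(v)=\ln\psi(v)-\ln\tau+\eps\tau\,(h(v)-v).
\]
We must show that $g(v)\ge\theta-1-\ln\theta$. We have $\psi(\ell)=\tau$, $h(\ell)=\ell$ and $(\ln\psi)'(\ell)=2-\tau=2\eps$. Hence $g(\ell)=0$ and $g'(\ell)=2\eps(1-\eps)-\eps\tau=0$.

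With $u=v/2$ we have $\psi=e^u\sinh u/u$ and $h=u\coth u-u$. The second derivatives with respect to $v$ satisfy
\[
(\ln\psi)''=\frac{\sinh^2u-u^2}{4u^2\sinh^2u}\ge\frac1{12}\Big(\frac u{\sinh u}\Big)^2,
\qquad
h''=\frac{u\cosh u-\sinh u}{2\sinh^3u}\ge\frac16\Big(\frac u{\sinh u}\Big)^3,
\]
because the numerators are at least $u^4/3$ and $u^3/3$. So $g$ is convex, and therefore nonnegative. This settles the case $v\ge\ell$, in which $\theta=1$.

On $[0,\ell]$ we have $u/\sinh u\ge\sqrt2\ln2>0.98$. As $\eps\tau>0.4$, on this interval
\[
g''\ge0.98^3\Big(\frac1{12}+\frac{0.4}6\Big)>0.14>\frac{\tau^2}{16},
\qquad\text{so}\qquad g(v)\ge\frac{\tau^2}{32}(\ell-v)^2 .
\]
Since $h$ is convex and $h'(0)=-1/2$, we also have $0\le\theta-1=\frac\tau2(h(v)-h(\ell))\le\frac\tau4(\ell-v)$. Thus $\theta-1-\ln\theta\le\frac12(\theta-1)^2\le g(v)$.
\end{proof}

Given $\bm\nu\in(0,\infty)^X$, let $\bm q=\bm q(\bm\nu)$ and define
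\begin{equation}\label{weights}
n_x=\nu(\Gs(x)),\quad r_x=\frac{\nu_x}{n_x},\quad \kappa_x=\frac{r_x}{q_x},\quad
\theta_x=\max\Big\{1,\frac{1+\tau/\kappa_x}2\Big\},\quad \mu_x=\theta_xr_x .
\end{equation}
All these quantities are continuous in $\bm\nu$.

\begin{proposition}\label{average}
The weights \eqref{weights} satisfy $0<\mu_x\le5/4$ and $0\le\ln\fh_x(\bm\mu)\le Q_x(\bm\mu)$ for all $x$. Moreover,
\begin{equation}\label{avg}
\sum_x\nu_x\Big(\ln\frac{\mu_x}{q_x}-Q_x(\bm\mu)\Big)\ \ge\ -\nu(X)\ln(e\ln2).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{nu} and the lower bound in \eqref{twosided} with $U=\Gs(x)$,
\begin{equation}\label{kappa}
\kappa_x\ \ge\sum_{y\in\Gs(x)}\frac{\nu_y}{n_x}\,\psi\big(q(\Gs(x)\setminus\Gs(y))\big)\ \ge\ 1 .
\end{equation}
Hence $\mu_x\le\theta_x\le(1+\tau)/2<5/4$, and
\[
\sum_{z\in\Gs(y)}\mu_zn_z=\sum_{z\in\Gs(y)}\theta_z\nu_z\le\tfrac54n_y .
\]
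So Proposition \ref{quad} applies, and the first assertion follows.

Define $v_x\ge0$ by $\psi(v_x)=\kappa_x$. Since $\psi$ is convex and increasing, \eqref{kappa} and Jensen's inequality give
\[
v_x\ge q(\Gs(x))-\sum_{y\in\Gs(x)}\frac{\nu_y}{n_x}\,q(\Gs(x)\cap\Gs(y)).
\]
Multiply by $\nu_x$ and sum over $x$. By symmetry of adjacency, $\sum_x\nu_xq(\Gs(x))=\sum_zq_zn_z=\sum_z\nu_z/\kappa_z$. Exchanging the sums over $x$ and $y$ in the remaining term, we obtain
\begin{equation}\label{loss}
\sum_x\nu_x\Big(v_x-\frac1{\kappa_x}\Big)\ \ge\ -\sum_y\nu_yE_y(\bm r,\bm q).
\end{equation}

Since $\theta_x,\theta_z\ge1$, we have
\[
\theta_x\theta_z\ge\theta_x+\theta_z-1\ge\frac\tau2\Big(\frac1{\kappa_x}+\frac1{\kappa_z}\Big).
\]
Multiplication by $r_xr_z$ gives $\mu_x\mu_z\ge\frac\tau2(q_xr_z+r_xq_z)$, and so
\begin{equation}\label{gain}
E_y(\bm\mu,\bm\mu)\ge\tau E_y(\bm r,\bm q).
\end{equation}

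Now $\mu_x/q_x=\kappa_x\theta_x$ and $\sum_x\nu_x\mu(\Gs(x))=\sum_z\mu_zn_z=\sum_z\nu_z\theta_z$. The left side of \eqref{avg} therefore equals
\[
\sum_x\nu_x\big(\ln(\kappa_x\theta_x)-\theta_x\big)+\eps\sum_y\nu_yE_y(\bm\mu,\bm\mu).
\]
By Proposition \ref{scalar} and \eqref{loss}, this is at least
\[
-\nu(X)\ln(e\ln2)+\eps\sum_y\nu_y\big(E_y(\bm\mu,\bm\mu)-\tau E_y(\bm r,\bm q)\big).
\]
The last sum is nonnegative by \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}(a)]
Write $c=e\ln2$. As $\Sh(G)$ is relatively open, there is $\bm p'\in\Sh(G)$ with $p'_x>p_x$ for all $x$. With $\bm\mu=\bm\mu(\bm\nu)$ as in \eqref{weights}, put
\[
\zeta_x(\bm\nu)=\ln\frac{c\,\mu_x}{p'_x}-Q_x(\bm\mu).
\]
These functions are continuous on $(0,\infty)^X$. By Proposition \ref{average} they are bounded above by a constant $C\ge0$ independent of $\bm\nu$. By \eqref{avg} and the maximizing property of $\bm q(\bm\nu)$,
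\begin{equation}\label{dot}
\bm\nu\cdot\bm\zeta(\bm\nu)\ \ge\ \sum_x\nu_x\ln\frac{q_x}{p'_x}\ \ge\ L(\bm q)-L(\bm p')\ \ge\ -L(\bm p').
\end{equation}

We now use the variational inequality argument of Hartman and Stampacchia \cite{HS}. For $N>0$ consider the simplex $D=\{\bm\nu\ge1:\ \nu(X)=|X|+N\}$, and let $P$ be the Euclidean projection onto $D$. By Brouwer's theorem, the map $\bm\nu\mapsto P(\bm\nu-\bm\zeta(\bm\nu))$ has a fixed point $\bm\nu^*\in D$. The characterization of the projection gives
\[
\bm\nu\cdot\bm\zeta(\bm\nu^*)\ge\bm\nu^*\cdot\bm\zeta(\bm\nu^*)\qquad\text{for all }\bm\nu\in D.
\]
Take $\bm\nu=\bm1_X+N\bm1_{\{x\}}$ and use \eqref{dot}. Then
\[
\zeta_x(\bm\nu^*)\ge-\frac{L(\bm p')+C|X|}{N}\qquad\text{for all }x\in X.
\]
For $N$ large, this gives $p'_xe^{\zeta_x(\bm\nu^*)}\ge p_x$ for every $x$. The weights $\bm\mu=\bm\mu(\bm\nu^*)$ then satisfy
\[
\frac{\mu_x}{\fh_x(\bm\mu)}\ \ge\ \mu_xe^{-Q_x(\bm\mu)}=\frac{p'_x\,e^{\zeta_x(\bm\nu^*)}}{c}\ \ge\ \frac{p_x}{c}.\qedhere
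\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{older}]
(a) By \eqref{kappa} we have $r_x\ge q_x$, and $\sum_x\nu_xr(\Gs(x))=\nu(X)$. Hence
\[
\sum_x\nu_x\big(\ln(r_x/q_x)-r(\Gs(x))\big)\ge-\nu(X).
\]
Repeat the preceding proof with $\bm r$, $r(\Gs(x))$ and $e$ in place of $\bm\mu$, $Q_x(\bm\mu)$ and $c$. It gives weights with
\[
p_x/e\le r_xe^{-r(\Gs(x))}\le r_x\prod_{y\in\Gs(x)}(1+r_y)^{-1}.
\]
For optimality, note that every constant $p<1/n$ belongs to $\Sh(K_n)$. If a constant $p'$ satisfies the Lov\'asz condition on $K_n$, multiplying the $n$ inequalities gives $p'\le\max_{\mu\ge0}\mu(1+\mu)^{-n}=(1+o(1))/(en)$.

(b) We may assume $p>0$. Define $F$ as in the proof of Proposition \ref{two}, with $\bm q=\bm p$. By transitivity $f=F(\Gs(x))$ does not depend on $x$. Expanding the multi-affine function $F$ at $0$, and using its monotonicity, we get
\[
f=\sum_{\substack{R\subset\Gs(x)\\ R\text{ independent}}}p^{|R|}\,F\Big(\bigcup_{y\in R}\Gs(y)\Big)\ \ge\ 1+\big(\varphi^*_x(p)-1\big)f .
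\]
Thus $\varphi^*_x(p)<2$.

Delete each vertex of $\Gs(x)$ independently with probability $a$, and let $H(a)$ be the probability that the remaining set is independent. This event is increasing in the deleted set, so $H(a^\gamma)\le H(a)^\gamma$ for $\gamma\ge1$ \cite[Theorem 2.38]{Gr}. Also $\varphi^*_x(\mu)=(1+\mu)^{|\Gs(x)|}H(1/(1+\mu))$ for constant $\mu$. Taking $a=1/(1+p)$ and $\gamma=\ln(1+\tau p)/\ln(1+p)\in[1,\tau]$, we find
\[
\varphi_x^*(\tau p)\le\varphi^*_x(p)^\gamma\le2^\tau=e .
\]
So $p/(e\ln2)$ satisfies \eqref{oldcond} with the constant weight $\tau p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKZ} D. Achlioptas, K. Kritharidis and K. Zampetakis, A complete hierarchy of local lemmas, arXiv:2612.28048 (2026).

\bibitem{AZ} D. Achlioptas and K. Zampetakis, The Lov\'asz Local Lemma is not about probability, arXiv:2111.08837 (2021).

\bibitem{BFPS} R. Bissacot, R. Fern\'andez, A. Procacci and B. Scoppola, An improvement of the Lov\'asz Local Lemma via cluster expansion, \emph{Combin. Probab. Comput.} 20 (2011), 709--719.

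\bibitem{DJPR} E. Davies, M. Jenssen, W. Perkins and B. Roberts, Independent sets, matchings, and occupancy fractions, \emph{J. London Math. Soc.} 96 (2017), 47--66.

\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{FP} R. Fern\'andez and A. Procacci, Cluster expansion for abstract polymer models. New bounds from an old approach, \emph{Comm. Math. Phys.} 274 (2007), 123--140.

\bibitem{Gr} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{HS} P. Hartman and G. Stampacchia, On some non-linear elliptic differential-functional equations, \emph{Acta Math.} 115 (1966), 271--310.

\bibitem{HV2} N. J. A. Harvey and J. Vondr\'ak, An algorithmic proof of the Lov\'asz Local Lemma via resampling oracles, arXiv:1504.02044 (2015).

\bibitem{HV} N. J. A. Harvey and J. Vondr\'ak, Short proofs for generalizations of the Lov\'asz Local Lemma: Shearer's condition and cluster expansion, arXiv:1711.06797 (2017).

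\bibitem{JK} S. Jansen and L. Kolesnikov, Cluster expansions: necessary and sufficient convergence conditions, arXiv:2112.13134.

\bibitem{KSX} K. Kolipaka, M. Szegedy and Y. Xu, A sharper local lemma with improved applications, in \emph{APPROX/RANDOM 2012}, Springer, 603--614.

\bibitem{SSSZ} A. Sah, M. Sawhney, D. Stoner and Y. Zhao, The number of independent sets in an irregular graph, \emph{J. Combin. Theory Ser. B} 138 (2019), 172--195.

\bibitem{SS} A. D. Scott and A. D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma, \emph{J. Stat. Phys.} 118 (2005), 1151--1261.

\bibitem{Sh} J. B. Shearer, On a problem of Spencer, \emph{Combinatorica} 5 (1985), 241--245.

\bibitem{Te} C. Temmel, Sufficient conditions for uniform bounds in abstract polymer systems and explorative partition schemes, \emph{J. Stat. Phys.} 157 (2014); arXiv:1209.4035.

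\end{thebibliography}

\end{document}
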